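\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ii}{{\mathrm{ii}}}
\newcommand{\gr}[1]{\widehat{#1}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\begin{document}

\title{Maximal pairs of infinite-information degrees by majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dzhafarov and Igusa that two subsets
of~$\omega$ can fail to have a common upper bound under infinite-information
reducibility. It uses only compactness, a majority vote among three sets, and
the Baire category theorem. The same method shows that the two halves of any
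weakly $1$-random set form such a pair.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Under most reducibilities of computability theory, any two sets can be stored
in a third by interleaving their bits. This can break down when the decoder has
no say in which bits it is shown. Dzhafarov and Igusa~\cite{DI} studied several
reducibilities in which access to the oracle is unreliable. One of them,
suggested by the reverse mathematics of Ramsey's theorem, is
\emph{infinite-information reducibility}: $B \leq_\ii A$ if a single algorithm
turns every infinite collection of bits of~$A$ into an infinite collection of
bits of~$B$. After comparing their reducibilities with one another, they prove
that $\leq_\ii$ has \emph{maximal pairs}, that is, pairs of sets with no common
upper bound at all. This theorem is our subject.

The proof in~\cite{DI} analyzes one reduction at a time. It defines by
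transfinite recursion the outputs that can be ``deduced'' from a finite piece
of the oracle, bounds the ordinals involved by Spector's theorem, and computes
the levels of the resulting hierarchy from transfinite jumps. A case analysis
then gives a dichotomy for $\leq_\ii$, and the pair is built by diagonalizing
relative to Kleene's~$\mathcal{O}$.

We instead fix two functionals and let the sets vary. The pairs about which some
oracle makes neither functional lie form a closed class. If this class is
nowhere dense, we avoid it. If not, we take oracles for three of its members,
and observe that every upper bound obtained through these functionals must
disagree with the majority of the three at all but finitely many places. Only
countably many upper bounds remain, and these are easily defeated.

The closest earlier arguments concern the pigeonhole principle. Hirschfeldt and
Jockusch~\cite{HJ} and Patey~\cite{Patey} found a $3$-coloring of~$\omega$ such
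that every $2$-coloring has an infinite homogeneous set computing no infinite
homogeneous set for it, and the former authors connected this result
with~$\leq_\ii$. Liu~\cite{Liu} extended it to products of $2$-colorings; see
also Cervelle, Gaudelier, and Levy Patey~\cite[Section~2.3]{CGP}. Two ideas used
below appear in Liu's paper. One is to split into cases according to whether a
closed class of encoded instances is full. The other is to make the output of a
functional finite by intersecting the codes of almost disjoint instances. Liu
also notes that among three $2$-colorings, two must agree infinitely often. In
that work, which handles non-uniform computations, these ideas supply one step
of a Mathias forcing construction. What we add is that in the uniform setting
the majority vote determines the upper bound up to finite difference, so that
no such construction is needed.

Section~\ref{S:def} fixes notation, and Section~\ref{S:max} proves the theorem.
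Section~\ref{S:random}, which is not needed for that proof, shows that weak
$1$-randomness already produces maximal pairs. In particular, the answer to
\cite[Question~5.9]{DI}, on mutually $1$-random and mutually $1$-generic sets,
is positive in both cases. We cite~\cite{DI} by its June 2014 version. We have
not checked how far that question is addressed in the journal version or
in~\cite{HJ}, and so make no claim of priority for the answer.

\section{Definitions}\label{S:def}

Our terminology is that of Downey and Hirschfeldt~\cite{DH}. A set
$A \subseteq \omega$ is regarded as a point of~$2^\omega$, and its \emph{graph}
is
\[
\gr{A} = \{ (n,A(n)) : n \in \omega \} \subseteq \omega \times 2.
\]
Two sets are \emph{opposite} if they agree at only finitely many places, or
equivalently, if their graphs have finite intersection. Only countably many sets
are opposite to a given one.

\begin{definition}[\cite{DI}]
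A \emph{partial oracle} for~$A$ is a set of triples $\seq{n,v,l}$, coded as
numbers, with $(n,v) \in \gr{A}$ and $l \in \omega$. Its \emph{domain} is the
set of first coordinates of these triples. We say $B \leq_\ii A$ \emph{via} the
Turing functional~$\Phi$ if, for every partial oracle~$O$ for~$A$ with infinite
domain, the partial function $\Phi^O$ has infinite domain and agrees with~$B$
there. We write $B \leq_\ii A$ if this holds for some~$\Phi$.
\end{definition}

The coordinate~$l$ is the delay with which a bit is revealed. We dispose of
delays by passing to an enumeration operator, as is familiar from the study of
generic reducibility~\cite{Igusa,JS}. For $p \subseteq \omega \times 2$, let
\[
\Phi[p] = \{ (n,v) \in \omega \times 2 :
\Phi^F(n)\!\downarrow\, = v \text{ for some finite } F \subseteq p \times \omega \}.
\]
Clearly $p \subseteq q$ implies $\Phi[p] \subseteq \Phi[q]$.

\begin{observation}\label{O:basic}
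Suppose $B \leq_\ii A$ via~$\Phi$. Then:
\begin{enumerate}
\item $\Phi[\gr{A}] \subseteq \gr{B}$;
\item $\Phi[p]$ is infinite for every infinite $p \subseteq \gr{A}$.
\end{enumerate}
\end{observation}

\begin{proof}
For part~1, let $\Phi^F(n)\!\downarrow\, = v$ with
$F \subseteq \gr{A} \times \omega$ finite. For each~$m$ outside the domain
of~$F$, add to~$F$ a triple $\seq{m,A(m),l}$ whose code exceeds the use of this
computation. The result is a partial oracle for~$A$ with domain~$\omega$ that
gives the same computation, so $v = B(n)$.

For part~2, the set $p \times \{0\}$ is a partial oracle for~$A$ with infinite
domain. With this oracle, $\Phi$ outputs $B(n)$ for infinitely many~$n$. Each of
these computations survives when the oracle is cut off above its use, and so
puts $(n,B(n))$ into~$\Phi[p]$.
\end{proof}

\section{The existence of maximal pairs}\label{S:max}

We can now prove \cite[Theorem~5.1]{DI}.

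\begin{theorem}\label{T:maxpair}
There is a pair of sets $(B_0,B_1)$ such that no set~$A$ satisfies both
$B_0 \leq_\ii A$ and $B_1 \leq_\ii A$. In fact, such pairs are comeager in
$2^\omega \times 2^\omega$.
\end{theorem}

The proof rests on two short lemmas. Both concern a fixed pair of Turing
functionals $\Phi_0,\Phi_1$, which we suppress from the notation.

\begin{definition}\label{D:sound}
\
\begin{enumerate}
\item A set $A$ \emph{bounds} the pair $(B_0,B_1)$ if $B_i \leq_\ii A$
via~$\Phi_i$ for both $i < 2$.
\item A set $X$ is \emph{sound} for $(B_0,B_1)$ if
$\Phi_i[\gr{X}] \subseteq \gr{B}_i$ for both $i < 2$. We let $\mathcal{S}$ be
the class of pairs for which some set is sound.
\item Two pairs of sets \emph{clash} if their first coordinates are opposite or
their second coordinates are opposite.
\end{enumerate}
\end{definition}

\noindent A sound set is not required to produce any output, which is why
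soundness is a closed condition.

\begin{lemma}\label{L:closed}
The class $\mathcal{S}$ is closed, and contains every pair that is bounded by
some set.
\end{lemma}

\begin{proof}
If $X$ is not sound for $(B_0,B_1)$, this is witnessed by one halting
computation, finitely many bits of~$X$, and one bit of~$B_0$ or~$B_1$. So the
triples $(X,B_0,B_1)$ with $X$ sound for $(B_0,B_1)$ form a closed subset of the
compact space~$(2^\omega)^3$. Its projection $\mathcal{S}$ is compact, hence
closed. The second claim follows from Observation~\ref{O:basic}(1).
\end{proof}

The \emph{majority} of three sets is the set of numbers that belong to at least
two of them.

\begin{lemma}\label{L:majority}
Let $P_0,P_1,P_2$ be pairs of sets, any two of which clash, and let $X_j$ be
sound for~$P_j$ for each $j < 3$. If a set $A$ bounds any pair whatsoever, then
$A$ is opposite to the majority of $X_0,X_1,X_2$.
\end{lemma}

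Before verifying this, we derive the theorem.

\begin{proof}[Proof of Theorem~\ref{T:maxpair}]
There are countably many pairs of functionals. By the Baire category theorem, it
therefore suffices to fix $\Phi_0,\Phi_1$ and show that the pairs bounded by
some set form a meager class.

If $\mathcal{S}$ has empty interior, this follows from Lemma~\ref{L:closed}.
Otherwise, there are strings $\sigma$ and~$\tau$ such that $\mathcal{S}$
contains the three pairs
\[
(\sigma 0^\omega, \tau 0^\omega), \qquad
(\sigma 1^\omega, \tau 0^\omega), \qquad
(\sigma 0^\omega, \tau 1^\omega).
\]
Any two of these clash, so by Lemma~\ref{L:majority} only countably many
sets~$A$ bound a pair. For each such~$A$, Observation~\ref{O:basic} shows that
$\Phi_0[\gr{A}]$ is infinite, and is contained in~$\gr{B}_0$ whenever $A$ bounds
$(B_0,B_1)$. Thus the pairs bounded by~$A$ have infinitely many prescribed bits,
and so form a nowhere dense class. The union of these countably many classes is
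meager.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:majority}]
Let $j < k < 3$, and put $p = \gr{A} \cap \gr{X}_j \cap \gr{X}_k$. Choose a
coordinate~$i$ in which $P_j$ and~$P_k$ are opposite. The set $\Phi_i[p]$ is
contained in both $\Phi_i[\gr{X}_j]$ and $\Phi_i[\gr{X}_k]$, and hence, by
soundness, in the graphs of two opposite sets. So $\Phi_i[p]$ is finite, and by
Observation~\ref{O:basic}(2), so is~$p$. The graph of the majority is the union
of the three sets $\gr{X}_j \cap \gr{X}_k$, so it has finite intersection
with~$\gr{A}$.
\end{proof}

\section{Random and generic pairs}\label{S:random}

Recall that a set is \emph{weakly $1$-random} if it lies in no $\Pi^0_1$ class
of measure~$0$. We identify the pair $(B_0,B_1)$ with $B_0 \oplus B_1$, and use
three classical facts.
\begin{itemize}
\item The projection of a $\Pi^0_1$ subclass of $2^\omega \times 2^\omega$ is
a $\Pi^0_1$ class. (By compactness, a point is outside the projection exactly
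when its whole fiber has been removed by some finite stage.)
\item A nonempty countable $\Pi^0_1$ class has a computable member. (It has an
isolated point, and an isolated path through a computable binary tree is
computable.)
\item A measurable class closed under finite changes has measure $0$ or~$1$.
(This is Kolmogorov's zero-one law.)
\end{itemize}

\begin{theorem}\label{T:random}
If $B_0 \oplus B_1$ is weakly $1$-random, then $B_0$ and $B_1$ have no common
upper bound under~$\leq_\ii$.
\end{theorem}

\begin{proof}
Suppose that $A$ bounds $(B_0,B_1)$ with respect to some $\Phi_0,\Phi_1$. The
witnesses in the proof of Lemma~\ref{L:closed} can be effectively enumerated, so
soundness is a $\Pi^0_1$ relation and $\mathcal{S}$ is a $\Pi^0_1$ class. Since
$\mathcal{S}$ contains $(B_0,B_1)$, it has positive measure. Its closure
$\mathcal{S}^*$ under finite changes therefore has measure~$1$. Complementing a
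coordinate preserves measure, so there are sets $C_0,C_1$ such that
$\mathcal{S}^*$ contains all of
\[
(C_0,C_1), \qquad (\omega \setminus C_0, C_1), \qquad (C_0, \omega \setminus C_1).
\]
Choose finite variants $P_0,P_1,P_2 \in \mathcal{S}$ of these pairs. Then there
are sets $X_0,X_1,X_2$ and a number~$m$ such that:
\begin{enumerate}
\item $X_j$ is sound for $P_j$, for each $j < 3$;
\item any two of $P_0,P_1,P_2$ have a coordinate in which they differ at every
$n \geq m$.
\end{enumerate}

Keep $m$ fixed, and let $\mathcal{M}$ be the class of majorities of all triples
$X_0,X_1,X_2$ that satisfy (1) and~(2) for some $P_0,P_1,P_2$. Both conditions
are~$\Pi^0_1$, as is being the majority of three given sets, so by projection
$\mathcal{M}$ is a nonempty $\Pi^0_1$ class. By Lemma~\ref{L:majority}, all its
members are opposite to~$A$. Hence $\mathcal{M}$ is countable, and has a
computable member. Being opposite to this member, $A$ is computable too.

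By Observation~\ref{O:basic}, $\Phi_0[\gr{A}]$ is now an infinite computably
enumerable subset of~$\gr{B}_0$. So
$\{ (D_0,D_1) : \Phi_0[\gr{A}] \subseteq \gr{D}_0 \}$ is a $\Pi^0_1$ class of
measure~$0$ that contains $(B_0,B_1)$, a contradiction.
\end{proof}

\begin{corollary}
Any two mutually $1$-random sets form a maximal pair for~$\leq_\ii$, and so do
any two mutually $1$-generic sets.
\end{corollary}

\begin{proof}
The join of the two sets is $1$-random in the first case and $1$-generic in the
second. A $\Pi^0_1$ class of measure~$0$ is covered by a Martin-L\"of test, and
its complement is dense and effectively open. So in either case the join is
weakly $1$-random.
\end{proof}

Lemma~\ref{L:majority} depends on the same functionals being used for every
partial oracle. Our method thus says nothing about the following.

\begin{question}
Does Theorem~\ref{T:random} remain true if the functional in the definition
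of~$\leq_\ii$ may depend on the partial oracle?
\end{question}

\begin{thebibliography}{9}

\bibitem{CGP}
J.~Cervelle, W.~Gaudelier, and L.~Levy Patey.
Cross-constraint basis theorems and products of partitions.
arXiv:2407.02206, 2024.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem{DI}
D.~D. Dzhafarov and G.~Igusa.
Notions of robust information coding.
arXiv:1406.2982, 2014.
Journal version: \emph{Computability} \textbf{6}(2) (2017).

\bibitem{HJ}
D.~R. Hirschfeldt and C.~G. Jockusch, Jr.
On notions of computability-theoretic reduction between $\Pi^1_2$ principles.
\emph{J. Math. Log.} \textbf{16}(1) (2016), 1650002.

\bibitem{Igusa}
G.~Igusa.
Nonexistence of minimal pairs for generic computability.
\emph{J. Symbolic Logic} \textbf{78}(2) (2013), 511--522.

\bibitem{JS}
C.~G. Jockusch, Jr. and P.~E. Schupp.
Generic computability, Turing degrees, and asymptotic density.
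\emph{J. Lond. Math. Soc.} \textbf{85}(2) (2012), 472--490.

\bibitem{Liu}
L.~Liu.
Coding power of product of partitions.
arXiv:2006.03228, 2020.

\bibitem{Patey}
L.~Patey.
The weakness of being cohesive, thin or free in reverse mathematics.
\emph{Israel J. Math.} \textbf{216} (2016), 905--955.

\end{thebibliography}

\end{document}
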